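\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{bbm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\DPerm}{DPerm}
\DeclareMathOperator{\D}{D}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\mc}{\mathcal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
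\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{construction}[equation]{Construction}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remark}[equation]{Remark}

\title[Residual regularity by counting orbits]{Residual regularity of permutation modules\\ by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Van Rooy's classification of the finite groups whose derived category of permutation modules is residually regular. The obstruction to regularity is an Euler characteristic. The argument also decides regularity at every closed point.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Tensor triangular geometry studies a `big' tt-category $\mc T$ through the spectrum $\Spc(\mc T^c)$ of its compact objects \cite{Bal05}. Above each point of this space lies at least one \emph{homological prime} $\mc H$, and with it comes a \emph{residue object} $\kappa(\mc H)\in\mc T$ \cite{BKS19,Bal20}. In the derived category of a commutative ring these objects are the residue fields \cite{BC21}. Since a Noetherian local ring is regular exactly when its residue field is a perfect complex, one is led to the following notion, which was suggested by Balmer and developed by Van Rooy \cite{VR26}.

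\begin{definition*}
We say that $\mc T$ is \emph{residually regular at} $\mc P\in\Spc(\mc T^c)$ if, for some homological prime $\mc H$ over $\mc P$, the object $\kappa(\mc H)$ becomes compact in the stalk $\mc T_{\mc P}=\mc T/\Loc(\mc P)$. If this holds at all points, $\mc T$ is \emph{residually regular}.
\end{definition*}

Our purpose is to give a direct proof of the main result of that paper, \cite[Theorem 4.20]{VR26}. It concerns the derived category of permutation modules of Balmer--Gallauer \cite{BG23,BG25}.

\begin{theorem*}[Theorem \ref{main}]
Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite group of order divisible by $p$. Then $\DPerm(G;k)$ is residually regular precisely when $p=2$ and the Sylow $2$-subgroups of $G$ are cyclic.
\end{theorem*}

The original proof first establishes descent and ascent of residual regularity along finite separable extensions. To apply this to restriction functors, it uses the computation of the spectrum and the stratification theorem of \cite{BG25}. The classification of $2$-groups with a single involution then reduces the negative half of the theorem to $C_p$ for odd $p$, $C_2\times C_2$ and $Q_8$. The first two are treated by writing down infinite periodic complexes, and the third by comparing stalks along the Frattini quotient. A further invariance theorem for residual regularity has since been proved by Balmer--Kommerell--Van Rooy \cite{BKV26}.

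We use none of these results. (In particular, we do not reprove the general descent-ascent theorem.) The idea is as follows. To a $p$-subgroup $K\leq G$ belongs a closed point $\mc M(K)$. Regularity at this point yields a bounded complex of permutation $kK$-modules whose $L$-fixed points have Euler characteristic $1$ for $L=K$ and $0$ for every other subgroup $L$. The Cauchy--Frobenius formula then shows that the number of elements generating $K$ divides $|K|$. This forces $K$ to be a cyclic $2$-group, so a single count gives both conditions in the theorem. It also gives the following refinement.

\begin{theorem*}[Propositions \ref{count} and \ref{closed}]
For a $p$-subgroup $K\leq G$, the category $\DPerm(G;k)$ is residually regular at $\mc M(K)$ if and only if $K$ is trivial or a cyclic $2$-group.
\end{theorem*}

For the positive half, we restrict a residue object to a minimal subgroup on which it is nonzero. If that subgroup is a cyclic $2$-group, the residue object is a summand of one of two explicit induced complexes, and the relevant one is compact in the stalk. No list of the points of the spectrum is needed.

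Several ingredients are borrowed. Our only tool for locating residue objects is a general theorem of Balmer--Cameron \cite{BC21}. The object $S_K$ below and its three-term model for $K=C_2$ appear in \cite[Lemma 4.11 and Example 4.12]{VR26}. The complex $c$ of Lemma~\ref{koszul} is a variant of the Koszul objects of \cite{BG25}. The tt-field of Section~\ref{cyclic sec} is a form of the stable module category of $C_2$, whose occurrence for cyclic $2$-groups is known from \cite{VR26,BG26}. The orbit count is the classical one behind Artin's induction theorem, and Bouc used essentially the same computation to study the Cartan matrix of the cohomological Mackey algebra \cite[Sections 2--3]{Bou11}. For the related question of finite global dimension of that algebra, see \cite{BSW17}.

Section~\ref{fields sec} collects what we need about residue objects, and Section~\ref{perm sec} contains the orbit count. We treat the closed points in Section~\ref{closed sec}, and complete the classification in Section~\ref{cyclic sec}.

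\section*{Conventions}

By a `big' tt-category we mean a rigidly-compactly generated tensor triangulated category $\mc T$, with unit $\unit$, suspension $\Sigma$ and compact part $\mc T^c$. We write $\Loc(-)$ for the localising subcategory generated by a class of objects. Complexes are indexed homologically, and $L<K$ means that $L$ is a proper subgroup of $K$.

A tt-functor $F$ between `big' tt-categories is \emph{geometric} if it preserves coproducts. It then has a coproduct-preserving right adjoint $U$, and there is a projection formula $UF(X)\cong X\otimes U(\unit)$; see \cite[Section 2]{BDS16}.

If $\mc J\subseteq\mc T^c$ is a thick $\otimes$-ideal, then $\mc T/\Loc(\mc J)$ is a `big' tt-category, the quotient functor is geometric, and its right adjoint is fully faithful with image $\mc J^\perp$; see \cite{BF11}. By \cite[Theorem 2.1]{Nee92}, the compact part of the quotient is the idempotent completion of $\mc T^c/\mc J$. Taking the cone of an idempotent, we see that for each compact $y$ in the quotient, $y\oplus\Sigma y$ is isomorphic to the image of an object of $\mc T^c$.

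\section{Homological residue fields}\label{fields sec}

We begin with the two general facts that we take from the literature on residue objects.

\begin{recollection}\label{primes}
Let $\mc T$ be a `big' tt-category and let $\mc A(\mc T)$ be the tensor abelian category of additive functors from $(\mc T^c)^{\mathrm{op}}$ to abelian groups. The restricted Yoneda functor $X\mapsto\hat X=\Hom_{\mc T}(-,X)|_{\mc T^c}$ is monoidal and conservative. A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal $\mc H$ of the subcategory $\mc A(\mc T)^{\fp}$ of finitely presented objects. It \emph{lies over} the point $\{x\in\mc T^c\mid \hat x\in\mc H\}$ of $\Spc(\mc T^c)$, and every point arises in this way \cite[Corollary 3.9]{Bal20}.

The residue object $\kappa(\mc H)$ is the pure-injective object of $\mc T$ which corresponds to the injective hull of the unit in $\mc A(\mc T)/\Loc(\mc H)$. By \cite[Section 3]{BKS19}, it satisfies
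\begin{equation}\label{kills}
\kappa(\mc H)\neq0\qquad\text{and}\qquad M\otimes\widehat{\kappa(\mc H)}=0\quad\text{for all }M\in\mc H.
\end{equation}
\end{recollection}

\begin{definition}
A \emph{field functor} on $\mc T$ is a geometric functor $F\colon\mc T\to\mc F$ to a nonzero `big' tt-category in which every object is a coproduct of suspensions of $\unit$. We put $\mc P_F=\{x\in\mc T^c\mid F(x)=0\}$.
\end{definition}

\begin{recollection}\label{BC}
The target of a field functor $F$ is a tt-field: its objects are coproducts of compacts, and tensoring with a nonzero object is faithful. Let $U$ be the right adjoint of $F$, and let $\hat F\colon\mc A(\mc T)\to\mc A(\mc F)$ be the induced exact monoidal functor, which sends $\hat X$ to $\widehat{F(X)}$. By \cite[Lemma 2.2 and Theorem 3.1]{BC21}, the ideal $\mc H_F=\Ker(\hat F)\cap\mc A(\mc T)^{\fp}$ is a homological prime, and $\kappa(\mc H_F)$ is a direct summand of $U(\unit)$. Note that $\mc H_F$ lies over $\mc P_F$.
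\end{recollection}

\begin{lemma}\label{detect}
Let $F$ be a field functor on $\mc T$ with right adjoint $U$. Let $\mc H$ be a homological prime and write $\kappa=\kappa(\mc H)$.
\begin{enumerate}
\item If $F(\kappa)\neq0$, then $\mc H$ lies over $\mc P_F$ and $\kappa$ is a direct summand of $U(\unit)$.
\item If $\mc H$ lies over $\mc P_F$ and $\kappa$ is compact in the stalk at $\mc P_F$, then $F(\kappa)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $M\in\mc H$ we have $\hat F(M)\otimes\widehat{F(\kappa)}=0$ by \eqref{kills}. Some suspension of $\unit$ is a summand of $F(\kappa)$, so $\hat F(M)=0$. Thus $\mc H\subseteq\mc H_F$, and equality holds by maximality. Now apply Recollection~\ref{BC}.

(b) The ideal $\mc P_F$ is closed under duals, and $\mc P_F\otimes\kappa=0$ by \eqref{kills}. Hence the nonzero object $\kappa$ lies in $\mc P_F^\perp$, and so it remains nonzero in the stalk. There, $\kappa\oplus\Sigma\kappa$ is isomorphic to some $x\in\mc T^c$, and necessarily $x\notin\mc P_F$. As $F$ factors through the stalk, we get $F(\kappa)\oplus\Sigma F(\kappa)\cong F(x)\neq0$.
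\end{proof}

\section{Permutation modules}\label{perm sec}

\begin{hypothesis}
From now on, $k$ is a field of characteristic $p>0$, $G$ is a finite group and $K$ is a $p$-subgroup of $G$. We write $\mc T(G)=\DPerm(G;k)$.
\end{hypothesis}

\begin{recollection}\label{dperm}
See \cite{BG23,BG25}. The `big' tt-category $\mc T(G)$ is obtained from the homotopy category of complexes of permutation $kG$-modules by inverting the maps that are quasi-isomorphisms on $L$-fixed points for all $L\leq G$. Its compact objects are, up to isomorphism, the bounded complexes of summands of finitely generated permutation modules. For a $p$-group, such summands are again permutation modules. Morphisms out of these bounded complexes can be computed in the homotopy category. In particular, the compact generators $k(G/L)$ satisfy
\[
\Hom_{\mc T(G)}(\Sigma^ik(G/L),X)=\Hm_i(X^L).
\]
Sending $X$ to $(L\mapsto X^L)$ identifies $\mc T(G)$ with the derived category of $k$-linear cohomological Mackey functors for $G$.

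Restriction $\Res^G_L$ is geometric. Its right adjoint is induction $\Ind_L^G$, which preserves compact objects. Both are computed degreewise, so the Mackey formula holds. The projection formula reads $\Ind_L^G\Res^G_LX\cong X\otimes k(G/L)$.

Since $K$ is a $p$-group, there is a geometric functor $\Psi^K\colon\mc T(K)\to\D(k)$, called modular fixed points or Brauer quotient \cite[Section 5]{BG25}. On bounded complexes it is computed degreewise. It sends $k(X)$ to $k(X^K)$ for a finite $K$-set $X$, and it sends a matrix to the submatrix indexed by the fixed points.
\end{recollection}

\begin{construction}\label{simple}
Let $S_K\in\mc T(K)$ be the image of $k$ under the right adjoint of $\Psi^K$. By adjunction,
\begin{equation}\label{homology}
\Hm_i(S_K^L)\cong\begin{cases}k,&L=K\text{ and }i=0,\\0,&\text{otherwise.}\end{cases}
\end{equation}
So $S_K$ is the simple Mackey functor with value $k$ at $K$ and $0$ elsewhere. In particular, \eqref{homology} determines $S_K$ up to isomorphism, and $\End(S_K)=k$. It follows that $S_K$ is invariant under automorphisms of $K$ and restricts to zero on proper subgroups. The Mackey formula therefore gives
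\begin{equation}\label{mackey}
\Res^G_K\Ind_K^GS_K\cong S_K^{\oplus[N_G(K):K]}.
\end{equation}
By the projection formula, for every $Y\in\mc T(K)$ we have
\begin{equation}\label{projection}
Y\otimes S_K\cong\coprod_{i\in\mathbb Z}\Hm_i(\Psi^KY)\otimes_k\Sigma^iS_K.
\end{equation}
\end{construction}

The next result contains all of the group theory that we need.

\begin{proposition}\label{count}
The object $S_K$ is compact if and only if $K$ is trivial or a cyclic $2$-group.
\end{proposition}

\begin{proof}
We have $S_1=k$. If $K$ is a nontrivial cyclic $2$-group, so that $p=2$, let $H$ be its subgroup of index $2$. Consider the exact complex
\begin{equation}\label{three}
0\to k\to k(K/H)\to k\to0
\end{equation}
in degrees $2,1,0$, formed by the norm and the augmentation. Proper subgroups of $K$ act trivially on it, and its $K$-fixed points are $k\xrightarrow{1}k\xrightarrow{0}k$. So it satisfies \eqref{homology} and is isomorphic to $S_K$.

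Conversely, suppose that $S_K$ is isomorphic to a bounded complex with terms $k(X_i)$, for finite $K$-sets $X_i$. For $g\in K$, consider the integer
\[
\theta(g)=\sum_i(-1)^i|X_i^g|,
\]
which depends only on $\langle g\rangle$. The dimension of $k(X_i)^L$ is the number of $L$-orbits in $X_i$, which is $|L|^{-1}\sum_{g\in L}|X_i^g|$ by the Cauchy--Frobenius formula. Taking Euler characteristics in \eqref{homology}, we find
\begin{equation}\label{orbits}
\sum_{g\in L}\theta(g)=\begin{cases}|K|,&L=K,\\0,&L<K.\end{cases}
\end{equation}
We claim that $\theta(g)=0$ whenever $L=\langle g\rangle$ is a proper subgroup. Indeed, by induction on the order of $g$, only the generators of $L$ contribute to \eqref{orbits}. So $\varphi(|L|)\,\theta(g)=0$, where $\varphi$ is Euler's function.

Now take $L=K$ in \eqref{orbits}. The sum is nonzero, so some $g$ generates $K$, and
\[
|K|=\varphi(|K|)\,\theta(g).
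\]
If $K\neq1$, it follows that $p-1$ divides a power of $p$. Hence $p=2$.
\end{proof}

\section{Closed points}\label{closed sec}

Consider the field functor
\[
F_K=\Psi^K\circ\Res^G_K\colon\mc T(G)\to\D(k).
\]
Its right adjoint sends $\unit$ to $\Ind_K^GS_K$. We write $\mc M(K)=\mc P_{F_K}$. These are exactly the closed points of $\Spc(\mc T(G)^c)$ by \cite[Corollary 7.31]{BG25}, although we will not use this. The following lemma allows us to pass from compactness in the stalk to compactness in $\mc T(K)$.

\begin{lemma}\label{koszul}
There exists $c\in\mc T(K)^c$ such that $\Psi^K(c)\neq0$ and $c\otimes x=0$ for every $x\in\mc T(K)^c$ with $\Psi^K(x)=0$.
\end{lemma}

\begin{proof}
Each maximal subgroup $H<K$ is normal of index $p$. Choose a generator $\sigma$ of $K/H$ and form the exact complex
\[
c_H=\big(0\to k\to k(K/H)\xrightarrow{\sigma-1}k(K/H)\to k\to0\big)
\]
in degrees $3,\dots,0$. Its restriction to $H$ is contractible, and $\Psi^K(c_H)=k\oplus\Sigma^3k$. Let $c$ be the tensor product of all the $c_H$, with $c=\unit$ if $K=1$. Then $\Psi^K(c)\neq0$. Moreover $c$ restricts to zero on every $L<K$, so $c\otimes k(K/L)=0$.

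Let $x$ be a bounded complex with terms $k(X_i)$ such that $\Psi^K(x)$ is acyclic. If some $X_i$ has a fixed point, then $\Psi^K(x)$ has a nonzero differential. So a differential of $x$ has an invertible entry $k\to k$ between two fixed points. Gaussian elimination removes these two summands without changing the homotopy type of $x$. After finitely many steps no fixed points remain. Hence $x$ lies in the thick subcategory generated by the $k(K/L)$ with $L<K$, and $c\otimes x=0$.
\end{proof}

\begin{proposition}\label{closed}
The category $\mc T(G)$ is residually regular at $\mc M(K)$ if and only if $S_K$ is compact in $\mc T(K)$.
\end{proposition}

\begin{proof}
If $S_K$ is compact, then so are $\Ind_K^GS_K$ and its summand $\kappa(\mc H_{F_K})$.

Conversely, let $\kappa$ be the residue object of a homological prime over $\mc M(K)$, and suppose that $\kappa$ is compact in the stalk. By Lemma~\ref{detect}, we have $F_K(\kappa)\neq0$, and $\kappa$ is a summand of $\Ind_K^GS_K$. By \eqref{mackey}, the object $\Res^G_K\kappa$ is thus a nonzero summand of a finite sum of copies of $S_K$. Since $\End(S_K)=k$, it has $S_K$ as a summand.

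Take $c$ as in Lemma~\ref{koszul}. The exact coproduct-preserving functor $c\otimes\Res^G_K(-)$ kills $\mc M(K)$, so it factors through the stalk. It preserves compact objects, and in the stalk $\kappa$ is a summand of an object of $\mc T(G)^c$. Hence $c\otimes\Res^G_K\kappa$ is compact, and so is its summand $c\otimes S_K$. Finally, as $\Psi^K(c)\neq0$, formula \eqref{projection} shows that a suspension of $S_K$ is a summand of $c\otimes S_K$.
\end{proof}

\section{Cyclic Sylow subgroups}\label{cyclic sec}

To reach the remaining points, we need one more field functor.

\begin{construction}\label{tate}
Suppose that $p=2$ and that $K\neq1$ is cyclic, with subgroup $H$ of index~$2$. Let $A=k(K/H)$, let $\nu\in A$ be the sum of the two cosets, and consider the Tate complex
\[
t=\big(\cdots\to A\xrightarrow{\nu}A\xrightarrow{\nu}A\to\cdots\big)\in\mc T(K).
\]
For $L<K$ the complex $t^L=t$ is exact, whereas $\Hm_i(t^K)=k$ for all $i$. The element $\nu$ in degree $0$ defines a map $\eta\colon\unit\to t$.

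We identify $S_K$ with the complex \eqref{three}. Let $\mc J\subseteq\mc T(K)^c$ be the thick subcategory generated by $S_K$ and the $k(K/L)$ with $L<K$. It is a $\otimes$-ideal: for $L<K$, we have $S_K\otimes k(K/L)=0$, and the product of $K/L$ with any $K$-set has no fixed points. Write
\[
q\colon\mc T(K)\to\mc F=\mc T(K)/\Loc(\mc J)
\]
for the quotient functor and $r$ for its right adjoint.
\end{construction}

\begin{lemma}\label{field}
In Construction~\ref{tate}, the cone of $\eta$ lies in $\Loc(\mc J)$, we have $r(\unit)\cong t$, and $q$ is a field functor.
\end{lemma}

\begin{proof}
The complex $t$ is the union, and hence the homotopy colimit, of the subcomplexes
\[
t_n=(A\to\cdots\to A\to k\nu)\qquad\text{in degrees }n,\dots,-n,
\]
starting with $t_0\cong\unit$. We obtain $t_{n+1}$ from $t_n$ by first replacing the last term $k\nu$ by $A\to k\nu$, and then adding a copy of $A$ on the left. The cones of these two inclusions are homotopy equivalent to suspensions of $S_K$ and $A$ respectively. So $q(\eta)$ is an isomorphism.

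Next, $t$ lies in $\mc J^\perp$. It is orthogonal to $k(K/L)$ for $L<K$ because $t^L$ is exact. It is orthogonal to $S_K$ because \eqref{three} is a bounded exact complex of $k(K/H)$-modules, while $t$ is a complex of injective ones. Therefore $r(\unit)\cong rq(t)\cong t$, and
\[
\Hom_{\mc F}(\unit,\unit)\cong\Hm_0(t^K)=k.
\]
The category $\mc F$ is generated by $\unit$, as the other generators $k(K/L)$ vanish in it. Since $A$ and the complex \eqref{three} both vanish in $\mc F$, we also have $\Sigma\unit\cong\unit$ there. Consequently $\Hom_{\mc F}(\unit,-)$ detects isomorphisms. For any $X\in\mc F$, a $k$-basis of $\Hom_{\mc F}(\unit,X)$ thus gives an isomorphism $\coprod\unit\to X$.
\end{proof}

\begin{proposition}\label{positive}
Let $\mc H$ be a homological prime of $\mc T(G)$ lying over $\mc P$, and write $\kappa=\kappa(\mc H)$. Let $K\leq G$ be minimal among all subgroups with $\Res^G_K\kappa\neq0$. Then $K$ is a $p$-group. If it is trivial or a cyclic $2$-group, then $\kappa$ is compact in $\mc T(G)_{\mc P}$.
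\end{proposition}

\begin{proof}
Put $Y=\Res^G_K\kappa$. By minimality and the projection formula, $Y\otimes k(K/L)=0$ for all $L<K$. If $L$ is a Sylow $p$-subgroup of $K$, then $\unit$ is a summand of $k(K/L)$, so we must have $L=K$. Now assume that $K$ is trivial or a cyclic $2$-group.

Suppose first that $\Psi^K(Y)\neq0$. Lemma~\ref{detect}(a), applied to $F_K$, shows that $\kappa$ is a summand of $\Ind_K^GS_K$. This object is compact by Proposition~\ref{count}.

Suppose instead that $\Psi^K(Y)=0$. Then $K\neq1$, and we use Construction~\ref{tate}. By \eqref{projection} we have $Y\otimes S_K=0$, so $Y\otimes\Loc(\mc J)=0$. Lemma~\ref{field} and the projection formula give
\[
rq(Y)\cong Y\otimes t\cong Y\neq0.
\]
Thus the field functor $F=q\circ\Res^G_K$ does not kill $\kappa$. By Lemma~\ref{detect}(a), we have $\mc P=\mc P_F$, and $\kappa$ is a summand of $\Ind_K^Gt$.

It remains to see that $\Ind_K^Gt$ is compact in the stalk. The functor $F$ kills $\Ind_K^GS_K$ by \eqref{mackey}. For $L<K$ it also kills $\Ind_K^Gk(K/L)=k(G/L)$, because $G/L$ has no $K$-fixed points. Hence $\Ind_K^G(\mc J)\subseteq\mc P$, and the cone of $\Ind_K^G(\eta)$ lies in $\Loc(\mc P)$. In the stalk, $\Ind_K^Gt$ is therefore isomorphic to the compact object $k(G/K)$.
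\end{proof}

\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite group of order divisible by $p$. Then $\DPerm(G;k)$ is residually regular precisely when $p=2$ and the Sylow $2$-subgroups of $G$ are cyclic.
\end{theorem}

\begin{proof}
Suppose that $\mc T(G)$ is residually regular and let $K\neq1$ be a Sylow $p$-subgroup. Regularity at $\mc M(K)$ implies that $S_K$ is compact, by Proposition~\ref{closed}. So $p=2$ and $K$ is cyclic, by Proposition~\ref{count}.

Conversely, suppose that $p=2$ and that the Sylow $2$-subgroups are cyclic. Then every $2$-subgroup of $G$ is cyclic. Each point of $\Spc(\mc T(G)^c)$ has a homological prime over it, and Proposition~\ref{positive} shows that its residue object is compact in the stalk.
\end{proof}

\begin{remark}
Nothing before Theorem~\ref{main} requires $p$ to divide $|G|$. If it does not, then $K=1$ in Proposition~\ref{positive}, and we recover the observation of \cite{VR26} that $\DPerm(G;k)$ is residually regular in that case too.
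\end{remark}

\end{document}
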